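# Collapse/dispersal alternative at the lowest static solution of the Yang–Mills–dilaton equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The threshold role of static solutions of the spherically symmetric $SU(2)$ Yang–Mills–dilaton (YMd) system is studied analytically, for large data. We prove that: i) the least mass $M_*$ of a non-vacuum static solution is a mountain pass level, attained by a regular solution with one zero; ii) every global solution approaches the set of static solutions in time average; iii) below $M_*$ a conserved sign forces collapse on one side, while every global solution on the other side disperses; iv) the two signs of the unique unstable eigenmode of the lowest solution lead to opposite sides; v) every unstable eigenmode of every regular static solution radiates. Collapse here means blowup in finite or infinite time. Global regularity on the dispersive side is not proved.

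## I. Introduction.

Since the work of Choptuik [1], numerical studies have found two kinds of solutions on the border between dispersal and singularity formation: self-similar and static ones. The standard static example is the lowest Bartnik–McKinnon solution [2].

The YMd system is a flat-space model of this situation. Its regular static solutions, labelled by the number $N$ of zeros of the Yang–Mills function, were found in [3,4], and their existence is proved in [5]. Self-similar blowup was observed numerically in [6]. Donets, Hayryan and Streltsova [7] evolved the solutions with $N\le4$ perturbed by their unstable eigenmodes. They found that the sign of the main mode selects blowup or scattering, and that the $N=1$ collapse shows no outgoing flux. We know of no proof of a threshold statement for this system.

The closest rigorous results concern the focusing scalar wave equation outside a ball, where Duyckaerts and Yang [8] proved that the ground state is a threshold (see also [9]). Their proof uses an obstacle, which removes the supercritical small scales, and positivity of the linear flow. Neither is available here. Moreover, the YMd energy is positive, so the usual concavity argument for blowup does not apply.

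Three questions arise. Is there a barrier that separates the two behaviours away from the static solution as well as near it? What is its exact height? Do the perturbations used in [7] fall on opposite sides of it? We answer them for the lowest solution.

Several ideas come from earlier work. Trapping below a mountain pass level goes back to Payne and Sattinger [10]. The minimax interpretation of the $N=1$ solution was proposed heuristically by Bizoń [4], following Sudarsky and Wald [11]. Showing that non-radiating solutions are static is the strategy of Duyckaerts, Kenig and Merle [12]. The Bondi energy serves as a Lyapunov functional for a Yang–Mills field in [13], and our estimate (17) is a time average of an $r^p$-type estimate [14]. The main new ingredients are the explicit path of Lemma 2 and the reflection argument of Lemma 3.

Section II contains the equations. The barrier is constructed in Section III, and the evolution is studied in Section IV. Section V lists conclusions and open questions.

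## II. Basic equations and energy identities.

The field equations are
$$
\begin{aligned}
f_{tt}+f_t\Phi_t-f_{rr}-f_r\Phi_r&=\frac{f(1-f^2)}{r^2},\\
\Phi_{tt}-\Phi_{rr}-\frac{2\Phi_r}{r}&=-\frac{e^\Phi}{r^2}\Big(f_r^2-f_t^2+\frac{(1-f^2)^2}{2r^2}\Big).
\end{aligned}\tag{1}
$$
A solution is *smooth* if $\Phi$ and $(1-f)/r^2$ are smooth radial functions; in particular $f(t,0)=1$. The gauge potential is in Lorenz gauge, so the local theory of semilinear wave systems applies. We fix the scale by $\Phi(t,\infty)=0$ and put
$$
W=\frac{e^\Phi(1-f^2)^2}{2r^2},\qquad
\mathcal E[f,\Phi]=\int_0^\infty\Big(\tfrac12r^2\Phi_r^2+e^\Phi f_r^2+W\Big)dr .
$$
The conserved energy $E=\mathcal E+\int(\tfrac12r^2\Phi_t^2+e^\Phi f_t^2)\,dr$ is always assumed finite. By the Cauchy–Schwarz inequality,
$$|\Phi|\le(2E/r)^{1/2}.\tag{2}$$

Let $\partial_\pm=\partial_t\pm\partial_r$, $\Box=\partial_+\partial_-$, and
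$$\psi=r\Phi,\qquad Y_\pm=\sqrt2\,e^{\Phi/2}\partial_\pm f,\qquad Z_\pm=(\partial_\pm\psi,\,Y_\pm).$$
Then (1) becomes
$$
r\,\Box\psi=\tfrac12Y_+Y_--W,\qquad
r\,\partial_\mp Y_\pm=-\tfrac12(\partial_\pm\psi\mp\Phi)Y_\mp+\sqrt2\,e^{\Phi/2}\frac{f(1-f^2)}{r}.
$$
The terms quadratic in derivatives only rotate the vector $Z_\pm$. Hence
$$
r\,\big|\partial_\mp|Z_\pm|\big|\le W+2|f|\sqrt W+\tfrac12|\Phi Y_\mp| .\tag{3}
$$
With $K=\frac14(|Z_+|^2+|Z_-|^2)$ and $j=\frac14(|Z_+|^2-|Z_-|^2)$, the same equations give
$$
(K+W)_t=j_r,\qquad r(K-W)_r=rj_t+(2+\Phi)W-\tfrac12\Phi Y_+Y_- .\tag{4}
$$

The density $K+W$ differs from the energy density by $(r\Phi^2/2)_r$. Therefore
$$\int\big(\tfrac12|Z_\pm|^2+W\big)dr\le E\tag{5}$$
along outgoing (upper sign) and ingoing (lower sign) rays. The flux $B(u)\le E$ through the cone $t=u+r$ is non-increasing in $u$. It equals $\mathcal E$ evaluated on the restriction of $(f,\Phi)$ to that cone.

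## III. Static solutions as energy barriers.

By a *static solution* we mean a time-independent solution $Q=(f,\Phi)$ on $0<r<\infty$ with $\Phi(\infty)=0$ and finite mass $M=\mathcal E[Q]$. Nothing is imposed at $r=0$, since limits of evolutions may be singular there. We call $Q$ *regular* if $(f,\Phi)$ or $(-f,\Phi)$ is smooth. The vacua are $(\pm1,0)$, and $M_*$ is the infimum of the masses of all other static solutions.

Put
$$m=r^2\Phi',\qquad G=e^\Phi f'^2,\qquad A=\int_0^r\tfrac12s^2\Phi'^2ds,\qquad P=A'+G-W.$$
The static equations give (cf. [5])
$$m'=G+W,\qquad (rP)'=m'-A',\qquad (r^2P)'=2rG.\tag{6}$$
Finite mass forces $m(0)=0$, so $\Phi$ increases. Since $P$ is integrable and $rP$ has limits at both ends, these limits vanish. Thus, with $D=m(\infty)$,
$$rP=m-A,\qquad r^2P=\int_0^r2sG\,ds,\qquad A(\infty)=D,\qquad M=2D.\tag{7}$$

**Lemma 1.** *For a non-vacuum static solution, $|f|\le1$ and $f$ has a zero. If $f$ has finitely many zeros, the solution is regular.*

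*Proof.* The function $p=e^\Phi f'$ satisfies $p'=e^\Phi f(f^2-1)/r^2$. We claim $\liminf|p|=0$ at both ends. At infinity this follows from $p^2\le G$. If $|p|\ge c>0$ near $0$, then $m\ge c^2re^{-\Phi}$ and $(e^\Phi)'\ge c^2/r$, which is impossible.

If $f(r_0)>1$, then $|p|$ increases towards one of the two ends, a contradiction. By symmetry $|f|\le1$. If $f$ has no zero, then $p$ is monotone, so $p\equiv0$ and the solution is a vacuum.

Suppose now that $0<f<1$ near $0$. Then $p$ decreases from $p(0)=0$, so $w=1-f$ increases. Let $q=e^\Phi ww'/r$ and $n=rw'/w$. Near $0$,
$$(rq)'=G+\frac{e^\Phi f(1+f)w^2}{r^2}\gtrsim m',\qquad \frac{rq'}{q}=-1+n+\frac{f(1+f)}{n}.$$
The first relation gives $r\Phi'\lesssim q$.

If $w(0)>0$, then $\int_0n\,dr/r<\infty$. By Cauchy–Schwarz, $\int_r^{r_1}ds/(sn)\gtrsim\log^2(r_1/r)$, so $q=O(r)$. Then $\Phi$ is bounded and $W$ is not integrable, a contradiction.

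Hence $w\to0$, and $rq'/q\ge2\sqrt2-1-o(1)>9/5$. This yields $\Phi'=O(r^{4/5})$ and $|w|+r|w'|=O(r^{19/10})$. Consequently $w/r^2$ in $\mathbb R^5$ and $\Phi$ in $\mathbb R^3$ solve radial Poisson equations with right-hand sides $O(r^{-3/10})$. They are therefore $C^1$, and smooth by elliptic bootstrap. ∎

For regular solutions, $f\mp1$ and $\Phi$ are $O(1/r)$ at infinity, and these estimates may be differentiated ([5], Sec. 2 and Prop. 9).

Put $z=e^{\Phi/2}$. For $\lambda>0$ define $Q^\lambda=(f^\lambda,\Phi^\lambda)$ by
$$
f^\lambda(\lambda r)=f(r),\qquad e^{\Phi^\lambda(\lambda r)/2}=\frac{\lambda z(r)}{1+(\lambda-1)z(r)} .\tag{8}
$$

**Lemma 2.** *If $Q$ is a non-vacuum static solution with $f\not\equiv0$, there is $c>0$ such that*
$$\mathcal E[Q^\lambda]\le M-c\min\{1,(\lambda-1)^2\}\qquad\text{for all }\lambda>0.$$

*Proof.* Here $m>0$, so $z$ can serve as a coordinate. Extend $A$ and $m$ by zero to $0\le z\le z(0)$. We have $dA/dz=m/z$, that is, $A+m=(zA)_z$. A change of variables gives
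$$\mathcal E[Q^\lambda]=\int_0^1k\,d(A+m),\qquad k(z)=\frac{\lambda}{(1+(\lambda-1)z)^2}.$$
Replacing $A$ by $Dz$ would give $2D\int_0^1k\,dz=M$. The functions $zA$ and $Dz^2$ agree to first order at both endpoints. So, with $\alpha=A/(Dz)$, two integrations by parts give
$$
\mathcal E[Q^\lambda]=M-6D\lambda(\lambda-1)^2\int_0^1\frac{z^2(1-\alpha)}{(1+(\lambda-1)z)^4}\,dz.\tag{9}
$$

By (7), $\alpha(1)=1$ and $d\alpha/dz=rP/(Dz^2)\ge0$. Since $f$ is not constant, $rP\gtrsim1/r\gtrsim1-z$ for large $r$. Hence $1-\alpha\gtrsim(1-z)^2$ on $(0,1)$. The integral in (9) is then $\gtrsim\lambda^{-1}$ for $\lambda\le1$ and $\gtrsim\lambda^{-3}$ for $\lambda\ge1$. ∎

For $0<\delta\le\frac12$ and $g\in H^1(\delta,1/\delta)$ let
$$
U_\delta(g)=\min_{\Phi(\infty)=0}\Big\{\int_0^\infty\tfrac12r^2\Phi'^2dr+\int_\delta^{1/\delta}e^\Phi\Big(g'^2+\frac{(1-g^2)^2}{2r^2}\Big)dr\Big\},
$$
so that $U_\delta(f)\le\mathcal E[f,\Phi]$. Let $c_\delta$ be the infimum of $\max U_\delta$ over paths in $H^1(\delta,1/\delta)$ from $1$ to $-1$. Restriction of paths shows that $c_\delta$ does not decrease as $\delta\downarrow0$. Also $c_{1/2}>0$, because every path meets the set $g(1)=0$.

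We shall use the following observation repeatedly:

(∗) *Any $g\ge0$ is joined to $1$, and any $g\le0$ to $-1$, without raising $U_\delta$.*

Indeed, along $\pm((1-\theta)g^2+\theta)^{1/2}$, $0\le\theta\le1$, neither $|g'|$ nor $|1-g^2|$ exceeds its initial value.

**Theorem 1.** *We have $\lim_{\delta\to0}c_\delta=M_*\in(0,2)$. The mass $M_*$ is attained, and every static solution of this mass is regular and has exactly one zero.*

*Proof.* Write $c_0=\lim c_\delta$.

*Upper bounds.* The Abelian monopole $f=0$, $\Phi_0=-2\log(1+1/(2r))$ has mass $2$. The sharp Hardy constant is $\frac14<1$. Hence there are $g_1,g_2\ge0$ with disjoint compact supports at large $r$ such that $\int e^{\Phi_0}(g_i'^2-g_i^2/r^2)\,dr<0$. For small $a$, the path $a(g_1\cos\theta+g_2\sin\theta)$, $0\le\theta\le\pi$, together with (∗), gives $c_0<2$. On the other hand, a static solution with $f\equiv0$ has $z(0)=0$, so $M\ge\int2z'dr=2$.

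Let $Q$ be any other non-vacuum static solution, and let $r_1$ be a zero of $f$. Replace $f$ by $|f|\operatorname{sgn}(r_1-r)$ in (8); the energy is unchanged. On $[\delta,1/\delta]$ the resulting function is nonnegative for large $\lambda$ and nonpositive for small $\lambda$. Lemma 2 and (∗) give $c_0\le M$.

If $f$ has a second zero, replace $|f|$ near it by $\max(|f|,a)$ with $a$ small. This strictly lowers the energy for every $\lambda$, so Lemma 2 gives $c_0<M$.

*Attainment.* The minimization over $\Phi$ is strictly convex, so $U_\delta$ is $C^1$. Its sublevel sets are bounded in $H^1$, and it satisfies the Palais–Smale condition because $H^1(\delta,1/\delta)$ embeds compactly in the continuous functions. The mountain pass theorem [15] gives a critical point at level $c_\delta$.

This point solves the static equations on $[\delta,1/\delta]$, with $f'=0$ at both ends and $m(\delta)=0$. Moreover $m$ equals a constant $D_\delta$ for $r\ge1/\delta$. The maximum principle gives $|f|\le1$ and $\Phi\le0$. Integrating the second identity in (6), we get
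$$A(\infty)=D_\delta+\delta^{-1}W(1/\delta)-\delta W(\delta),\qquad\text{so}\qquad c_\delta\le2D_\delta+\delta/2 .$$
Furthermore $(m-e^\Phi ff')'=e^\Phi(1-f^4)/(2r^2)$, so
$$D_\delta\le(m-e^\Phi ff')(\rho)+\frac1{2\rho}\qquad(\delta<\rho<1/\delta).$$

By the energy bound and the equations, a subsequence converges in $C^2_{\rm loc}(0,\infty)$ to a static solution of mass at most $c_0$. If the limit were a vacuum, the last inequality would give $D_\delta\to0$, contradicting $c_\delta\ge c_{1/2}$. Thus $c_0=M_*$ is attained. The strict upper bounds and Lemma 1 give the remaining claims. ∎

We call any minimizer with $f(0)=1$ a *ground state*. Numerically there is a single solution with one zero, of mass $1.60751$ [3,7]; its uniqueness is not used below.

**Definition.** A function $g\in H^1_{\rm loc}(0,\infty)$ has *sign* $\sigma=\pm1$ if there is $b<M_*$ such that, for all small $\delta$, $g$ can be joined to the constant $\sigma$ inside $\{U_\delta\le b\}$.

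By Theorem 1, no function has both signs. By Lemma 2 and (∗), for a ground state
$$f^\lambda\text{ has sign }\operatorname{sgn}(\lambda-1),\qquad\lambda\ne1.\tag{10}$$

## IV. Decay of static solutions and late-time asymptotics.

### A. Solutions without radiation.

**Lemma 3.** *Let $(f,\Phi)$ be a locally Lipschitz solution of (1) on $\mathbb R\times(0,\infty)$. Assume that $|\Phi|\lesssim r^{-1/2}$ and $|\partial f|+|\partial\psi|\lesssim r^{-1/6}$ for $r\ge1$, and that for some $R$*
$$\iint_{r\ge R,\ |t|\le3r}|\partial f|^2\,dt\,dr<\infty.\tag{11}$$
*Then the solution is static.*

*Proof.* We show that the solution is even about an arbitrary time $t_0$ in the region $|t-t_0|\le r$. This implies the lemma. Translate $t_0$ to $0$; then (11) still holds with $2r$ in place of $3r$.

Below, $r$ is large and $L^p$ refers to the measure $dr/r$. Put
$$[g](r)=\operatorname*{ess\,sup}_{|t|\le r}|g(t,r)|,\qquad \|g\|=[g]+r[\partial g],\qquad \widehat h(r)=r\int_r^\infty\frac{h(s)}{s^2}\,ds .$$
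The map $h\mapsto\widehat h$ is bounded on every $L^p$. Write $g_\pm=g(t\pm(s-r),s)$; these points stay in the region $|t|\le r$. If $\partial g\to0$ as $r\to\infty$, integration along the two rays gives
$$
g_t=\frac12\int_r^\infty\big((\Box g)_--(\Box g)_+\big)ds,\qquad
g_r=\frac12\int_r^\infty\big((\Box g)_-+(\Box g)_+\big)ds.\tag{12}
$$
In particular $r[\partial g]\lesssim\widehat{r^2[\Box g]}$.

*Step 1: approach to a constant.* Let $\beta(\rho)$ be the $L^2(dt\,dr)$ norm of $\partial f$ on the box $\rho/2<r<2\rho$, $|t|<2r$. By (11), $\beta\in L^2$ and $\beta\to0$. Rescale the box to unit size. Since $|\partial\Phi|\lesssim r^{-7/6}$, the equation there reads $\Box f=f(1-f^2)/r^2+O(|\partial f|)$.

If $a$ is the mean of $f$ on the box, the Sobolev–Poincaré inequality bounds $f-a$ by $C\beta$ in sixth-power mean. Testing the equation against a fixed bump function gives $|a(1-a^2)|\lesssim\beta(1+a^2)$. So $a$ lies within $O(\beta)$ of a number $f_\infty\in\{0,\pm1\}$, which by continuity does not depend on $\rho$.

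For $w=f-f_\infty$, the functions $w$, $\partial w$ and $\Box w$ are now $O(\beta)$ in mean square on the rescaled box. A cutoff and d'Alembert's formula give $[w]\lesssim\beta$.

Next, $r^2[\Box w]\lesssim\beta+r^{-1/6}\,r[\partial w]$. Start from $r[\partial w]\lesssim r^{5/6}$ and apply (12) six times. This gives $\|w\|\lesssim\beta+\widehat\beta+r^{-1/6}$, so
$$\|w\|\in L^2,\qquad\|w\|\to0.$$
Then $[\Box\psi]\lesssim r^{-3}$ and $[\partial\psi]\lesssim r^{-2}$. Hence $\psi$ is bounded and $[\partial\Phi]\lesssim r^{-2}$.

*Step 2: the even part is integrable.* Let a tilde denote the reflection $t\to-t$. Suppose $f_\infty=\pm1$, and put $e=w+\tilde w$. Then
$$r^2\Box e=-2e+O(\nu),\qquad \nu=\|w\|^2+r^{-1}\in L^1 .$$
Let $p=r[e_t]$. Because $e$ is even, $|e_+-e_-|\le2\min(r,s-r)\,p(s)/s$. So (12) gives
$$p(r)\le2r\int_r^\infty\frac{\min(r,s-r)}{s^3}\,p(s)\,ds+C\widehat\nu(r).$$
The integral is a multiplicative convolution with a kernel of mass $\frac12$. Since $p$ is bounded, iteration shows $p\in L^1$.

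For $e_0(r)=\int_0^1e(t,r)\,dt$ we have $[e-e_0]\lesssim p$. The second formula in (12) gives
$$re_0'=-2\widehat e_0+h,\qquad r\,\widehat e_0{}'=\widehat e_0-e_0,\qquad h\in L^1 .$$
In the variable $\log r$ this system has constant coefficients, with exponents $2$ and $-1$. Its bounded solutions therefore belong to $L^1$. Thus $[e]\in L^1$.

*Step 3: the odd part vanishes.* Put $\xi=f-\tilde f$ and $\chi=\psi-\tilde\psi$, and let $x(r)=\sup_{s\ge r}\|\xi\|(s)$. Subtracting the equations for $\psi$ and $\tilde\psi$ gives
$$r^2[\Box\chi]\lesssim\|\xi\|/r+[\chi]/r^2 .$$
Since $\chi$ is odd, $[\chi]\le r[\chi_t]$. Hence (12) yields $\|\chi\|\lesssim x/r$.

Now $f^2+f\tilde f+\tilde f^2=3f_\infty^2+3f_\infty(w+\tilde w)+O([w]^2)$. Therefore
$$r^2\Box\xi=-(3f_\infty^2-1)\xi+O(\omega x),\qquad \omega=|f_\infty|\,[w+\tilde w]+\|w\|^2+r^{-1}.$$
By Steps 1 and 2, $\omega\in L^1$. Let $q=r[\xi_t]$, which tends to zero. Since $|3f_\infty^2-1|\le2$, (12) gives
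$$q\le ry+h,\qquad y(r)=2\int_r^\infty\frac{s-r}{s^3}\,q(s)\,ds,\qquad h=C\,\widehat{\omega x}.$$
We have $y''=2q/r^3$, so $\big(r^{-2}(ry)'\big)'\le2h/r^4$. Both $ry$ and $r^2y'$ tend to zero. Integrating twice from infinity gives $ry\le\frac23\int_r^\infty h\,ds/s$. Hence
$$q(r)+h(r)\lesssim x(r)\int_r^\infty\omega\,\frac{ds}{s}.$$
Finally $[\xi]\le q$ by oddness, and $r[\partial\xi]\lesssim\widehat q+h$ by (12). So $x(r)\lesssim x(r)\int_r^\infty\omega\,ds/s$. This forces $\xi=\chi=0$ for large $r$.

*Step 4: continuation inwards.* On any remaining region $r_0\le r\le r_1$, $|t|\le r$, both $\Box\xi$ and $\Box\chi$ are bounded by a constant times $|\xi|+|\chi|+|\partial\xi|+|\partial\chi|$. Formula (12) and Gronwall's inequality in $r$ give $\xi=\chi=0$ there. ∎

### B. Asymptotics of global solutions.

**Theorem 2.** *Let $(f,\Phi)$ be a smooth solution for all $t\ge0$. Let $\mathcal S$ be the set of static solutions of mass at most $B(\infty)$. For every compact $\mathcal K\subset\mathbb R\times(0,\infty)$,*
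$$\lim_{T\to\infty}\frac1T\int_0^T\inf_{Q\in\mathcal S}\ \sup_{(t,r)\in\mathcal K}\big|(f,\Phi)(s+t,r)-Q(r)\big|\,ds=0.\tag{13}$$
*If $B(\infty)<M_*$, the time average of the energy in any annulus $0<r_1\le r\le r_2$ also tends to zero.*

Here the solution is extended to negative times by its initial value.

*Proof. Step 1: limits of time translates.* On $[r,2r]$ with $r\ge1$, the energy bound gives $\int|(1-f^2)f_r|\,dr\lesssim r$, and a point where $(1-f^2)^2\lesssim r$. Hence $|f|\lesssim r^{1/3}$. Similarly, $f$ is bounded on compact $r$-intervals, uniformly in $t$.

Integrate (3) along rays, using (2) and (5). This gives
$$|Z_+(t,r)|\le|Z_+(0,t+r)|+C(r),\qquad |Z_-(t,r)|\le Z_\infty(t-r)+C(r).\tag{14}$$
Here $C(r)$ is locally bounded and $O(r^{-1/6})$ at infinity. The function $Z_\infty(u)=\liminf_{\tau\to\infty}|Z_-(\tau,\tau-u)|$ is square integrable, by Fatou's lemma.

The energy bound makes the time translates precompact for locally uniform convergence on $\mathbb R\times(0,\infty)$. Consider any limit of translates with $s\to\infty$. The derivatives converge weakly, and the first terms on the right of (14) tend to zero in $L^2_{\rm loc}$. So the limit is locally Lipschitz, with $|Z_\pm|\le C(r)$.

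The limit solves (1), because for Lipschitz functions (1) is equivalent to
$$
\begin{aligned}
(e^\Phi f_t)_t-(e^\Phi f_r)_r&=e^\Phi f(1-f^2)/r^2,\\
(r^2\Phi_t-e^\Phi ff_t)_t-(r^2\Phi_r-e^\Phi ff_r)_r&=-e^\Phi(1-f^4)/(2r^2),
\end{aligned}\tag{15}
$$
which is linear in the first derivatives. Thus every limit satisfies the hypotheses of Lemma 3, except possibly (11).

*Step 2: an averaged estimate.* Take any sequence $T\to\infty$. Pass to a subsequence along which the averages of $K$ and $W$ over $[0,T]$ converge weakly to measures $\overline K$ and $\overline W$ on $(0,\infty)$. Their total mass is at most $E$. The average of $j_t$ tends to zero.

Put $H=\overline K-\overline W$ and $\theta=(2E/r)^{1/2}$. Since $\frac12|Y_+Y_-|\le K$, (4) gives
$$|rH'-2\overline W|\le\theta\,(\overline K+\overline W).\tag{16}$$
In particular $H$ is a function of locally bounded variation. Where $\theta\le\frac12$, (16) implies
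$$rH'+\theta H\ge0,\qquad rH'+(2-\theta)H\ge\overline K .$$
Both $H$ and $\theta/r$ are integrable at infinity, so the first inequality forces $H\le0$. The second has an integrating factor comparable to $r^2$. Integrating it, we obtain for large $R$
$$\int_R^\infty r\,d\overline K<\infty.\tag{17}$$

*Step 3: almost every limit is static.* Along a further subsequence, the distribution of the translates with $s$ uniform in $[0,T]$ converges to a probability measure $\mu$. It is carried by the limits of Step 1.

The integral in (11), restricted to $r\le\Lambda$, is lower semicontinuous under locally uniform convergence. By Fubini's theorem its $\mu$-mean is at most $C\int_R^\infty r\,d\overline K$, for every $\Lambda$. So (11) holds $\mu$-almost everywhere, and by Lemma 3 almost every limit is static.

Its mass is at most $B(\infty)$, by lower semicontinuity of $\mathcal E$ on cones. The integrand in (13) is a continuous function of the translate and vanishes $\mu$-almost everywhere. This proves (13).

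If $B(\infty)<M_*$, then $\mathcal S$ contains only vacua. Hence $\overline W=0$ and $H=\overline K\ge0$. We saw that $H\le0$ for large $r$, so (16) and Gronwall's inequality give $\overline K=0$ everywhere. The energy density is bounded by $C(K+W+\Phi^2)$, and the last claim follows. ∎

### C. The alternative below the lowest mass.

We say that a global smooth solution *disperses* if (13) holds with $\mathcal S=\{(1,0)\}$ and the energy in every annulus tends to zero in time average.

We say that a solution *collapses* if it loses smoothness in finite time, or else, for every $a>0$, the times at which $f(t,\cdot)$ has a zero in $(0,a)$ have density one. At such times
$$\sup_r\frac{|1-f^2|}{r^2}\ge\frac1{a^2},\qquad \inf_r\Phi\le\log(aE).$$
The second bound follows from $1\le a\int_0^af_r^2\,dr$. So the Yang–Mills curvature and the dilaton both become unbounded.

**Theorem 3.** *Let $\Sigma$ be the slice $t=0$ or the cone $t=r$. Suppose that the energy flux $b$ through $\Sigma$ is less than $M_*$.*

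*(a) If $f|_\Sigma$ does not have sign $+1$, the solution collapses.*

*(b) If $f|_\Sigma$ has sign $+1$ and the solution remains smooth, it disperses.*

*Proof.* We may assume the solution is global. Since $B(\infty)\le b$, Theorem 2 shows that some vacuum $(\sigma,0)$ is a limit of time translates.

Fix $\delta$ with $c_\delta>b$. The restrictions of $f$ to the future translates of $\Sigma$ form a continuous path in $\{U_\delta\le b\}$. On some of these surfaces $\sigma f>0$ throughout $[\delta,1/\delta]$. By (∗), $f|_\Sigma$ has sign $\sigma$.

If $-\sigma f>0$ throughout $[\delta,1/\delta]$ on another translate, we could join $1$ to $-1$ below the level $c_\delta$. This is impossible, so (13) holds with the single vacuum $(\sigma,0)$.

For $\sigma=1$ the solution disperses. For $\sigma=-1$ we have $f(t,a)<0$ on a set of times of density one, while $f(t,0)=1$. So the solution collapses. ∎

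### D. Excitation of unstable eigenmodes.

Let $Q$ be a regular non-vacuum static solution. Let $X$ be the Banach space of bounded pairs $v=(\xi,\eta)$ with $\eta(\infty)=0$ and
$$\|v\|_{\mathcal H}^2=\int\big(\xi'^2+\xi^2/r^2+r^2\eta'^2\big)dr<\infty.$$
The functional $\mathcal E$ is smooth on $Q+X$, and $\mathcal E[Q+v]=M+\mathfrak h(v)+O(\|v\|_X^3)$. By Hardy's inequality the quadratic form $\mathfrak h$ is continuous in the $\mathcal H$ norm.

Put $\langle v,v\rangle=\int(e^\Phi\xi^2+\frac12r^2\eta^2)\,dr$. An unstable eigenmode is a nonzero solution of $\mathfrak h(v,\cdot)=-\kappa^2\langle v,\cdot\rangle$ with $\kappa>0$ and $\langle v,v\rangle<\infty$.

The curve $Q^\lambda$ is $C^2$ in $Q+X$. By Lemma 2 its tangent $\zeta$ at $\lambda=1$ satisfies $\mathfrak h(\zeta)<0$. The linearized operator has essential spectrum $[0,\infty)$, so at least one unstable eigenmode exists. We take the data used in [7]:
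$$(f,\Phi)|_{t=0}=Q+\epsilon v,\qquad (f_t,\Phi_t)|_{t=0}=\epsilon\kappa v.\tag{18}$$
The quadratic terms in their energy cancel, so $E=M+O(\epsilon^3)$; this corrects the formula for $E$ in [7]. The energy alone therefore does not place these data below the barrier, and we use the cone instead.

**Theorem 4.** *(a) For every regular non-vacuum static solution and every unstable eigenmode, the solution with data (18) and small $\epsilon$ exists in the whole region $r\ge t\ge0$. There is $\gamma>0$ such that*
$$B(0)=M-\gamma\epsilon^2+O(\epsilon^3).$$

*(b) A ground state has exactly one unstable eigenmode $v$, up to a factor, and $\langle v,\zeta\rangle\ne0$. Normalize it by $\langle v,\zeta\rangle>0$. For small $\epsilon<0$ the solution collapses. For small $\epsilon>0$ it disperses, provided it remains smooth.*

*Proof.* (a) The pair $d_0=(\xi,r\eta)$ satisfies $d_0''=\kappa^2d_0+O(r^{-2})(|d_0|+|d_0'|)$. By the asymptotic theory of linear ODEs, $e^{\kappa r}d_0\to\ell\neq0$ and $(e^{\kappa r}d_0)'=O(r^{-2})$.

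Let $v_s=e^{sr}v$. Testing the eigenvalue equation with $e^{2sr}v$ gives
$$\mathfrak h(v_s)=(s^2-\kappa^2)\langle v_s,v_s\rangle<0,\qquad0\le s<\kappa.\tag{19}$$
As $s\uparrow\kappa$, $v_s$ converges in $\mathcal H$ to $v_\kappa\in X$. Hence
$$\mathfrak h(v_\kappa)=-\kappa\big(\ell_1^2+\tfrac12\ell_2^2\big)=:-\gamma<0.$$

Let $d$ be the deviation of $(f,\psi)$ from its static value. For fixed $t_0$, the local theory and finite propagation speed show that $d$ depends smoothly on small $\epsilon$ for $t\le t_0$. Moreover $d$ and $\partial d$ are $O(\epsilon e^{-3\kappa r/4})$ there. In the region $r\ge t\ge t_0$ use the norm
$$\sup\, e^{\kappa(r-t)/2}\big(|d|+|\partial_-d|+r^{3/2}|\partial_+d|\big).$$
Write the equations as $\Box d=\mathcal N(d)$. Each term quadratic in derivatives pairs a $\partial_+$ derivative with a $\partial_-$ derivative. It follows that $\mathcal N$ maps the unit ball smoothly into the space with norm $\sup r^2e^{\kappa(r-t)/2}|\mathcal N|$, with bounds independent of $t_0$.

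Integration along rays shows that $\Box^{-1}$, with zero data at $t_0$, maps this space back with norm $O(t_0^{-1/2})$. For large $t_0$ and small $\epsilon$, the contraction principle gives a solution depending smoothly on $\epsilon$. Its derivative at $\epsilon=0$ is $e^{\kappa t}v$.

The restriction of the solution to the cone $t=r$ is therefore $Q+\epsilon v_\kappa+O(\epsilon^2)$ in $X$. Evaluating $\mathcal E$ on it proves (a).

(b) Let $u\in X$ satisfy $\mathfrak h(u)<0$ and $\mathfrak h(u,\zeta)\le0$. Then $\mathfrak h$ is negative on the segment from $u$ to $\zeta$. So the segment from $Q+\epsilon u+O(\epsilon^2)$ to $Q^{1+\epsilon}$ has energy at most $M_*-c\epsilon^2$. By (10), the Yang–Mills component of $Q+\epsilon u+O(\epsilon^2)$ has sign $\operatorname{sgn}\epsilon$.

If $\mathfrak h(u,\zeta)=0$, this applies to both $u$ and $-u$, and gives one configuration both signs. That is impossible. Hence
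$$\mathfrak h(u)<0\quad\Longrightarrow\quad\mathfrak h(u,\zeta)\ne0 .$$
Thus $\mathfrak h$ is not negative definite on any plane, and the unstable eigenmode is unique. Also $\mathfrak h(v,\zeta)=-\kappa^2\langle v,\zeta\rangle\ne0$, and this is negative under our normalization.

By (19) and continuity, $\mathfrak h(v_s,\zeta)<0$ for all $0\le s\le\kappa$. So on the cone $t=r$ the function $f$ has sign $\operatorname{sgn}\epsilon$. By (a), $B(0)<M_*$, and Theorem 3 applies. ∎

## V. Conclusions and discussion.

The following statements have been proved.

- The mass $M_*$ of the lowest static solution is the exact height of the barrier between the two vacua. Below it, the conserved sign determines the end state of every global solution, with no assumption of closeness to a static solution.

- The bound $M_*$ is sharp. The ground state itself neither collapses nor disperses, and both signs occur arbitrarily close to it.

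- The sign of $\epsilon$ selects the side of the barrier for the ground state, as observed in [7].

- For every $N$, every unstable eigenmode and both signs of small $\epsilon$, the solution either loses smoothness in finite time or approaches, in time average, static solutions of strictly smaller mass.

- Every such decay sends the energy $E-B(0)=\gamma\epsilon^2+O(\epsilon^3)>0$ to infinity outside the cone $t=r$. This includes the collapse of the ground state. The purely ingoing flux reported in [7] up to the blowup time therefore cannot persist throughout the exterior development.

Three parts of the numerical picture remain unproved. First, we have not excluded collapse in infinite time, although simulations indicate finite-time self-similar blowup [6,7]. Second, we have not excluded a finite-time singularity on the dispersive side, where the supercritical energy gives no control at the centre. Third, for $N\ge2$ we have not determined which outcome each eigenmode selects. The last question depends on the model: for the excited states studied in [8], both signs of the main mode lead to blowup, in contrast with the YMd simulations.
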